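\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{On the speed of convergence of finite difference schemes for parabolic SPDEs in any dimension:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Millet and Morien on the space, implicit and explicit finite difference schemes for the stochastic heat equation on $[0,1]^d$ with a Riesz-correlated noise. One estimate of Green functions and one Gronwall argument cover the three schemes, every dimension, and both Dirichlet and Neumann conditions. The uniform rates are obtained for initial conditions which are only H\"older continuous. Three points of the original statements, among them the stability condition for $d\ge2$, are shown to need a correction.
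\end{abstract}

\section{Introduction}

Finite difference approximations of the stochastic heat equation have mostly been studied in dimension one, for the space-time white noise. I.~Gy\"ongy and D.~Nualart \cite{GN} proved the convergence of an implicit time scheme. I.~Gy\"ongy \cite{G1,G2} obtained the strong rates $n^{-1/2}$ and $m^{-1/4}$ for the space mesh $1/n$ and the time mesh $T/m$. He wrote each scheme as an evolution equation and compared the Green functions by Parseval's identity.

A.~Millet and P.-L.~Morien \cite{MM} extended these results to the equation
\begin{equation}\label{spde}
\partial_tu=\Delta u+\sigma(t,x,u)\,\dot F+b(t,x,u)\quad\text{on }[0,T]\times Q,\qquad Q=[0,1]^d,
\end{equation}
with homogeneous Dirichlet or Neumann conditions. The Gaussian noise $\dot F$ is white in time, with space covariance $|x-y|^{-\alpha}$, $0<\alpha<2\wedge d$. For the space scheme $u^n$, the implicit scheme $u^{n,m}$ and a smooth initial condition, their Theorems 3.3 and 3.4 give
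\begin{equation}\label{rates}
\sup_{t,x}\E|u-u^n|^{2p}\le Cn^{-(2-\alpha)p},\qquad
\sup_n\sup_{t,x}\E|u^n-u^{n,m}|^{2p}\le Cm^{-(1-\frac\alpha2)p}.
\end{equation}
These theorems also deal with the explicit scheme $u^n_m$ and with rougher initial conditions. The Green functions must now be compared in the norm
\begin{equation}\label{norm}
\|\phi\|_{(\alpha)}^2=\int_Q\int_Q|\phi(y)|\,|y-z|^{-\alpha}\,|\phi(z)|\,dy\,dz,
\end{equation}
for which Parseval's identity is of no use. Most of \cite{MM} is devoted to this comparison. It is done in dimension one by Abel summation on several ranges of frequencies, and then extended by taking products.

M.~Joseph, D.~Khoshnevisan and C.~Mueller \cite{JKM} used local limit theorems for random walks to study lattice approximations with white noise. M.~Foondun, M.~Joseph and S.-T.~Li \cite{FJL} did so for the Riesz noise, and their method is the closest to ours. They treat continuous-time schemes on $\RR^d$ by means of a uniform local limit theorem and of a second one, with decay in space, which involves derivatives of the characteristic function. Discrete heat kernel bounds for an explicit scheme in dimension one are proved by O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er \cite{BDG}. Recently, C.-E.~Br\'ehier, D.~Cohen, L.~Quer-Sardanyons and J.~Ulander \cite{BCQU} obtained every strong order below $\frac12-\frac\alpha4$ for an exponential time integrator of \eqref{spde}; their analysis rests on estimates of the continuous Green function.

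Our purpose is to give a short and complete proof of both theorems of \cite{MM}. Set $\gamma=1-\frac\alpha2\in(0,1)$, and let $\delta$ be the space mesh or the square root of the time mesh. There are two simplifications.

First, no cancellation in the Fourier series is needed. Up to reflections, each Green function at time $t$ is a probability density concentrated at a scale $r\ge\sqrt t$. Let $\phi$ be the difference of two of them. Bounding its Fourier series term by term gives $r^d\|\phi\|_\infty\le C\delta/r$. Markov's inequality then gives $\|\phi\|_{L^1}\le C(\delta/r)^\theta$ for any $\theta<1$, and these two bounds control $\|\phi\|_{(\alpha)}$. The loss in the exponent is harmless: any $\theta>\gamma$ yields the exact rate $\delta^\gamma$ after integration in time.

Second, we compare two processes at \emph{neighbouring} points rather than at the same point. The Gronwall argument then closes without any previous regularity result. A single inequality gives the space error, the time error and, as a by-product, the H\"older regularity.

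The evolution formulation, and its splitting into the contribution of the initial condition and a remainder, come from \cite{G1,G2,MM}. The termwise bound is the usual proof of a uniform local limit theorem, as in \cite{JKM,FJL}. Passing from such a bound to an $L^1$ bound by truncation is classical, and so is the representation of resolvent powers by a gamma distributed time (see \cite{Ch}). No estimate from these papers is assumed.

Section \ref{sec:form} describes the schemes. The convergence theorems are proved in Section~\ref{sec:conv} from the comparison of Green functions made in Section \ref{sec:green}; two elementary lemmas on a single Green function are in the Appendix. We obtain \eqref{rates} for $u_0\in\CC^\gamma$, where \cite{MM} requires $\CC^3$ and $\CC^2$ respectively.

Read literally, the statements of \cite{MM} fail at three points, and ours differ accordingly. The time horizon must be finite. The explicit scheme requires $n^2T/m\le q<\frac1{2d}$, which is the condition $q<\frac12$ of \cite{MM} only if $d=1$. Finally, for the implicit scheme with a merely continuous initial condition, the supremum over \emph{all} $n$ must stay outside the expectation. Section~\ref{sec:ex}, which is not used in the proofs, gives a counterexample for each point.

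\section{Formulation of the equation and of the schemes}\label{sec:form}

Fix $T>0$. Let $F$ be the Gaussian martingale measure (see \cite{W,D}) with covariance
\[
\E[F([0,s]\times A)\,F([0,t]\times B)]=(s\wedge t)\int_A\int_B|y-z|^{-\alpha}\,dy\,dz .
\]
The measurable coefficients $g=\sigma$ and $g=b$ always satisfy
\begin{equation}\label{lip}
|g(t,x,a)|\le C(1+|a|),\qquad |g(t,x,a)-g(t,x',a')|\le C(|x-x'|^\gamma+|a-a'|).
\end{equation}
When time is discretized, and only then, we also assume
\begin{equation}\label{lipt}
|g(t,x,a)-g(t',x,a)|\le C|t-t'|^{\gamma/2}.
\end{equation}
These are the hypotheses of \cite{MM}. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_\infty$ for the supremum over the time and space variables. Since the Riesz kernel is positive and positive definite, \eqref{norm} defines a norm. If $p\ge2$, $\psi$ is deterministic and $X,Y$ are predictable, then
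\begin{multline}\label{bdg}
\Big\|\int_0^T\!\!\int_Q\psi(s,y)\,[X(s,y)F(ds,dy)+Y(s,y)\,dy\,ds]\Big\|_p^2\\
\le C\int_0^T\|\psi(s,\cdot)\|_{(\alpha)}^2\,\sup_y\big(\|X(s,y)\|_p^2+\|Y(s,y)\|_p^2\big)\,ds .
\end{multline}
This follows from the inequalities of Burkholder, Minkowski and Schwarz, together with $\|\phi\|_{L^1(Q)}^2\le d^{\alpha/2}\|\phi\|^2_{(\alpha)}$ for the drift.

Let $\TT=(\RR/2\ZZ)^d$, with distance still written $|x-y|$. For $\nu\in\{-1,1\}^d$ put $\nu x=(\nu_ix_i)_i$. Let $\chi(\nu)=\prod_i\nu_i$ in the Dirichlet case and $\chi(\nu)=1$ in the Neumann case. A function $f$ on $Q$, null on $\partial Q$ in the Dirichlet case, is extended to $\TT$ by the reflections $f(\nu x)=\chi(\nu)f(x)$.

Let $\CC_*$ be the space of continuous functions on $Q$, null on $\partial Q$ in the Dirichlet case. Its $\gamma$-H\"older elements form a dense subspace $\CC_*^\gamma$, and their extensions are $\gamma$-H\"older on $\TT$. The theorems concern $u_0\in\CC_*$, but in the definitions and auxiliary results $u_0$ may be any continuous function on $Q$.

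Constants $c,C>0$ never depend on $n$, $m$ or on the parameter $\delta$ below. They depend on initial conditions only through a bound on their supremum norm, or on their H\"older norm when they are assumed to be in $\CC_*^\gamma$.

\subsection{The space scheme}

Let $n\ge2$ and $h=1/n$. Divide $\RR^d$ into the cells $\prod_i[j_ih,(j_i+1)h)$, $j\in\ZZ^d$. Let $\kappa(y)$ be the lower corner of the cell containing $y$ in the Dirichlet case, and its centre in the Neumann case. The values of $\kappa$ are the \emph{grid points}, and $\Box_x$ is the cell of the grid point $x$. In integrals over $Q$ the variable $y$ ranges over $[0,1)^d$, so that $\kappa(y)\in Q$. For a grid function extended by reflection, set
\[
\Delta_hf(x)=h^{-2}\sum_{i=1}^d\,[f(x+he_i)-2f(x)+f(x-he_i)].
\]
The process $u^n$ is null at the grid points of $\partial Q$, if there are any. At the other grid points of $Q$ it starts from $u_0$ and solves
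\begin{equation}\label{sde}
du^n(t,x)=[\Delta_hu^n(t,x)+b(t,x,u^n(t,x))]\,dt+\sigma(t,x,u^n(t,x))\,h^{-d}F(dt\times\Box_x).
\end{equation}
It is extended to $Q$ by linear interpolation in each coordinate.

\subsection{The implicit and explicit space-time schemes}

Let $\tau=T/m$ and $t_i=i\tau$. With the same initial and boundary values, the values $u_i$ at time $t_i$ of the implicit scheme $u^{n,m}$ and of the explicit scheme $u^n_m$ are defined respectively by
\[
u_{i+1}=(I-\tau\Delta_h)^{-1}(u_i+N_i)\qquad\text{and}\qquad u_{i+1}=(I+\tau\Delta_h)u_i+N_i,
\]
where $N_i(x)=\tau b(t_i,x,u_i(x))+\sigma(t_i,x,u_i(x))\,h^{-d}F((t_i,t_{i+1}]\times\Box_x)$. Both are interpolated linearly in time and in each space coordinate. For the explicit scheme we fix $q$ and only consider pairs $(n,m)$ such that
\begin{equation}\label{cfl}
\tau h^{-2}=n^2T/m\le q<1/(2d).
\end{equation}

\subsection{A common evolution equation}

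Let $U$ be one of $u$, $u^n$, $u^{n,m}$, $u^n_m$. Put $\tau=0$ for $u$ and $u^n$. For $u$, put also $h=0$, $\kappa(y)=y$ and $\Delta_0=\Delta$. A \emph{node} of $U$ is a point $(t,x)\in[0,T]\times Q$ such that $x$ is a grid point and, if $\tau>0$, $t\in\tau\ZZ$. The point $(s,y)$ is rounded to the node $\Pi(s,y)=(\tau\lfloor s/\tau\rfloor,\kappa(y))$, read as $(s,\kappa(y))$ if $\tau=0$. For $t>0$ set
\[
\rho_t(\lambda)=\begin{cases}
e^{-t\lambda}&\text{for $u$ and $u^n$},\\
(1+\tau\lambda)^{-k},\quad k=\lceil t/\tau\rceil,&\text{for }u^{n,m},\\
(1-\tau\lambda)^{k},\quad\ \ k=\lfloor t/\tau\rfloor,&\text{for }u^n_m.
\end{cases}
\]
On $\TT$, the operator $-\Delta_h$ is diagonalized by the functions $e^{i\xi\cdot x}$, $\xi\in\Xi_h$, with eigenvalues $\lambda_h(\xi)$, where
\[
\Xi_h=\pi\ZZ^d\cap(-\pi/h,\pi/h]^d,\qquad \lambda_h(\xi)=4h^{-2}\sum_{i=1}^d\sin^2(h\xi_i/2),
\]
and $\Xi_0=\pi\ZZ^d$, $\lambda_0(\xi)=|\xi|^2$. The usual bounds for the sine give
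\begin{equation}\label{eig}
4\pi^{-2}|\xi|^2\le\lambda_h(\xi)\le|\xi|^2,\qquad |\xi|^2-\lambda_h(\xi)\le h^2|\xi|^4\qquad(\xi\in\Xi_h).
\end{equation}
Under \eqref{cfl}, the number $a=\tau\lambda_h(\xi)$ lies in $[0,4dq]\subset[0,2)$, so that
\begin{equation}\label{damp}
|1-a|\le e^{-ca}.
\end{equation}
For $t>0$ and a grid point $x$, define
\begin{equation}\label{kernels}
P_t(x,y)=2^{-d}\sum_{\xi\in\Xi_h}\rho_t(\lambda_h(\xi))\,e^{i\xi\cdot(x-\kappa(y))},\qquad
K_t(x,y)=\sum_{\nu}\chi(\nu)P_t(\nu x,y),
\end{equation}
and let $K_t=0$ for $t\le0$. Since $\Delta_h$ commutes with reflections, any $f$ extended by reflection satisfies
\begin{equation}\label{images}
\rho_t(-\Delta_h)f(x)=\int_\TT P_t(x,y)f(\kappa(y))\,dy=\int_QK_t(x,y)f(\kappa(y))\,dy .
\end{equation}
Thus $K$ is the Green function of $U$, written in \cite{MM} as a sine or cosine series. In the Dirichlet case it vanishes if $x$ or $\kappa(y)$ lies on $\partial Q$. Write $g_U(s,y)=g(\Pi(s,y),U(\Pi(s,y)))$ for $g=\sigma,b$. At every node we have $U=V+W$, where $V(0,\cdot)=U(0,\cdot)$ and
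\begin{equation}\label{mild}
\begin{aligned}
V(t,x)&=\int_QK_t(x,y)\,u_0(\kappa(y))\,dy\qquad(t>0),\\
W(t,x)&=\int_0^T\!\!\int_QK_{t-s}(x,y)\,[\sigma_U(s,y)F(ds,dy)+b_U(s,y)\,dy\,ds].
\end{aligned}
\end{equation}
For $u$ this is the meaning of \eqref{spde}; for the schemes it is the variation of constants formula. We interpolate $V$ and $W$ in the same way as $U$, and write $u=v+w$, $u^n=v^n+w^n$, and so on.

The evolution equation displayed in \cite{MM} for $u^n_m$ corresponds to $k=\lceil t/\tau\rceil$. For this scheme we only use $|k\tau-t|\le\tau$, so that variant is covered as well.

\section{Convergence results}\label{sec:conv}

Lemmas \ref{lem:walk} and \ref{lem:size} give, for each of the four processes,
\begin{equation}\label{size}
\|V\|_\infty\le2^d\|u_0\|_\infty,\qquad \|K_t(x,\cdot)\|^2_{(\alpha)}\le Ct^{\gamma-1}\quad(0<t\le T).
\end{equation}
In place of Gronwall's lemma we use the inequality
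\begin{equation}\label{weight}
\int_0^t(t-s)^{\gamma-1}e^{\beta s}\,ds\le\Gamma(\gamma)\,\beta^{-\gamma}e^{\beta t}\qquad(\beta>0).
\end{equation}

\begin{proposition}\label{prop:mom}
For $p\ge2$, the equation $U=V+W$ has a unique predictable solution bounded in $L^p$, and $\sup_{t,x}\|U(t,x)\|_p\le C$.
\end{proposition}

\begin{proof}
Give the predictable fields indexed by the nodes the norm $\sup e^{-\beta t/2}\|U(t,x)\|_p$. By \eqref{lip}, \eqref{bdg}, \eqref{size} and \eqref{weight}, the map $U\mapsto V+W$ is a contraction of ratio $\frac12$ for some $\beta$ independent of $n$ and $m$. It sends $0$ to a field of norm at most $C$. The usual Picard iteration \cite{W,D} concludes.
\end{proof}

Let $0<\delta\le\sqrt T+\sqrt d$. We call $(U,U')$ a \emph{$\delta$-pair} in each of the following cases:
\begin{itemize}
\item[(a)] $(U,U')$ is $(u,u)$ or $(u^n,u^n)$;
\item[(b)] $(U,U')$ is $(u,u^n)$, and $1/n\le\delta$;
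\item[(c)] $(U,U')$ is $(u^n,u^{n,m})$ or $(u^n,u^n_m)$, and $T/m\le\delta^2$.
\end{itemize}
Primes mark the objects attached to $U'$. Thus $\tau=0$, $\tau'\le\delta^2$, and either $h'=h$ or $0=h<h'\le\delta$. The two initial conditions may differ, and we put
\[
\eta=\sup_{y\in[0,1)^d}|u_0(\kappa(y))-u_0'(\kappa'(y))|.
\]
A node $z=(t,x)$ of $U$ and a node $z'=(t',x')$ of $U'$ are \emph{neighbours} if $|t-t'|\le\delta^2$ and $|x-x'|\le\sqrt d\,\delta$. The point of this definition is that $\Pi(s,y)$ and $\Pi'(s,y)$ are always neighbours. Lemma \ref{lem:diff} shows that, for neighbours $z$ and $z'$,
\begin{gather}
\int_\RR\|K_{t-s}(x,\cdot)-K'_{t'-s}(x',\cdot)\|^2_{(\alpha)}\,ds\le C\delta^{2\gamma},\label{dK}\\
|V(z)-V'(z')|\le C(\eta+\delta^\gamma t^{-\gamma/2})\qquad\text{if }t>0,\label{dV}\\
|V(z)-V'(z')|\le C\delta^\gamma\qquad\text{if }u_0=u_0'\in\CC_*^\gamma.\label{dVh}
\end{gather}
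All our rates come from the next proposition.

\begin{proposition}\label{prop:comp}
Let $(U,U')$ be a $\delta$-pair and $p\ge2$. For all neighbours $z,z'$,
\[
\|W(z)-W'(z')\|_p\le C(\delta^\gamma+\eta).
\]
\end{proposition}

\begin{proof}
Let $H$ be the supremum of $e^{-\beta t}\|W(z)-W'(z')\|_p^2$ over all neighbours $z=(t,x)$ and $z'$. It is finite by Proposition \ref{prop:mom}. Apply \eqref{lip}, \eqref{dV} and, in case (c), \eqref{lipt} at the neighbours $\Pi(s,y)=(s,\kappa(y))$ and $\Pi'(s,y)$. For $g=\sigma,b$ this gives
\[
\|g_U(s,y)-g_{U'}(s,y)\|_p^2\le C(\eta^2+\delta^{2\gamma}s^{-\gamma}+e^{\beta s}H).
\]
In \eqref{mild}, write $Kg_U-K'g_{U'}=(K-K')g_{U'}+K(g_U-g_{U'})$ and apply \eqref{bdg}. The first term is controlled by \eqref{dK} and Proposition \ref{prop:mom}, and the second by \eqref{size}:
\[
\|W(z)-W'(z')\|_p^2\le C\delta^{2\gamma}+C\int_0^t(t-s)^{\gamma-1}(\eta^2+\delta^{2\gamma}s^{-\gamma}+e^{\beta s}H)\,ds .
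\]
The integral $\int_0^t(t-s)^{\gamma-1}s^{-\gamma}ds$ is finite and does not depend on $t$. Hence \eqref{weight} yields $H\le C(\delta^{2\gamma}+\eta^2)+C\beta^{-\gamma}H$, with $C$ independent of $\beta$. Choose $\beta$ such that $C\beta^{-\gamma}\le\frac12$.
\end{proof}

The following consequence is needed only for the uniform convergence of trajectories.

\begin{proposition}\label{prop:hold}
For each of the four processes, $p\ge2$ and $(t,x),(t',x')\in[0,T]\times Q$,
\begin{equation}\label{holder}
\|W(t,x)-W(t',x')\|_p\le C(|t-t'|^{1/2}+|x-x'|)^\gamma .
\end{equation}
In particular $W$ has a continuous version. For any two of the processes and $p>4(d+1)/\gamma$,
\begin{equation}\label{sup}
\E\|W-W'\|_\infty^p\le C\sup_z\|W(z)-W'(z)\|_p^{p/2}.
\end{equation}
\end{proposition}

\begin{proof}
Linear interpolation in one variable multiplies a H\"older constant by at most $3$. Changing one variable at a time, we may therefore assume that $z=(t,x)$ and $z'=(t',x')$ are distinct nodes. Let $\delta=|t-t'|^{1/2}+|x-x'|$. If $\tau=0$, use case (a) of Proposition \ref{prop:comp}. If $0<\tau\le\delta^2$, use case (c) to compare both $W(z)$ and $W(z')$ with $w^n(z)$.

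If $\tau>\delta^2$, then $t=t'$ and $h^2<\tau$, so the scheme is the implicit one. Let $K^n$ be the Green function of $u^n$ and $f(s)=\|K^n_s(x,\cdot)-K^n_s(x',\cdot)\|_{(\alpha)}^2$. By \eqref{subord}, $K_s=\E K^n_{S_k}$ with $k=\lceil s/\tau\rceil$, where the $S_k$ are the points of a Poisson process of intensity $1/\tau$. Jensen's inequality and \eqref{dK} give
\[
\int_0^\infty\|K_s(x,\cdot)-K_s(x',\cdot)\|^2_{(\alpha)}\,ds\le\tau\sum_{k\ge1}\E f(S_k)=\int_0^\infty f(s)\,ds\le C\delta^{2\gamma},
\]
and \eqref{holder} follows from \eqref{bdg}.

We now use Kolmogorov's criterion \cite[Chapter 1]{W}. If a field $Z$ on $[0,T]\times Q$ satisfies $\|Z(z)\|_p\le A$ and $\|Z(z)-Z(z')\|_p\le A|z-z'|^a$ with $ap>d+1$, it has a continuous version and $\E\|Z\|_\infty^p\le CA^p$. Take $Z=W-W'$ and $\varepsilon=\sup_z\|Z(z)\|_p\le C$. By \eqref{holder}, the increments of $Z$ are bounded in $L^p$ by $C(\varepsilon\wedge|z-z'|^{\gamma/2})\le C\varepsilon^{1/2}|z-z'|^{\gamma/4}$. This proves \eqref{sup}.
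\end{proof}

We begin with the space scheme. Part (i) below contains parts (i) and (ii) of \cite[Theorem 3.3]{MM} on $[0,T]$, and part (ii) contains its part (iii).

\begin{theorem}\label{th:space}
Assume \eqref{lip}, with Dirichlet or Neumann conditions, and let $p\ge1$.
\begin{itemize}
\item[(i)] If $u_0\in\CC_*^\gamma$, then
\[
\sup_{(t,x)\in[0,T]\times Q}\E|u(t,x)-u^n(t,x)|^{2p}\le Cn^{-(2-\alpha)p}.
\]
\item[(ii)] If $u_0\in\CC_*$, then $\|u-u^n\|_\infty\to0$ in $L^{2p}$ and almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
Use case (b) with $\delta=1/n$. The interpolated value at $(t,x)$ is a convex combination of values at neighbours of $(t,x)$. Hence Proposition \ref{prop:comp} gives, for every continuous $u_0$ and every $p\ge2$,
\begin{equation}\label{wn}
\sup_z\|w(z)-w^n(z)\|_p\le C(n^{-\gamma}+\eta_n),\qquad \eta_n=\sup_y|u_0(y)-u_0(\kappa(y))| .
\end{equation}
If $u_0\in\CC^\gamma_*$, then $\eta_n\le Cn^{-\gamma}$, and $\|v-v^n\|_\infty\le Cn^{-\gamma}$ by \eqref{dVh}. This proves (i).

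Let $u_0\in\CC_*$. By density and \eqref{size}, $\|v-v^n\|_\infty\to0$. Since $\eta_n\to0$, \eqref{wn} and \eqref{sup} give the convergence in every $L^p$.

As $\eta_n$ may decay arbitrarily slowly, we obtain the almost sure convergence by monotonicity. Choose Lipschitz functions $u_0^\pm$ on $Q$, with no boundary condition, such that
\[
u_0-\varepsilon\le u_0^-\le u_0\le u_0^+\le u_0+\varepsilon ,
\]
and mark the corresponding processes by $\pm$. Then $u^{n,-}\le u^n\le u^{n,+}$. This is the classical comparison theorem (see \cite{GM}), whose proof here is short. Let $D$ be the difference of two solutions of \eqref{sde}, with $D(0,\cdot)\le0$, and let $J(t)=\E\sum_x(D(t,x)\vee0)^4$. Since the off-diagonal entries of $\Delta_h$ are nonnegative, It\^o's formula and \eqref{lip} give $J(t)\le C_n\int_0^tJ(s)\,ds$, so $J=0$.

By \eqref{size} we deduce $w^{n,-}-2^d\varepsilon\le w^n\le w^{n,+}+2^d\varepsilon$. For large $p$, \eqref{wn} and \eqref{sup} give $\E\|w^{n,\pm}-w^\pm\|_\infty^p\le C_\varepsilon n^{-\gamma p/2}$, which is summable. Thus, almost surely, $\|w^{n,\pm}-w^\pm\|_\infty\to0$ and
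\[
\limsup_n\|w^n-w\|_\infty\le2^d\varepsilon+\|w^+-w\|_\infty+\|w^--w\|_\infty .
\]
By case (a) of Proposition \ref{prop:comp} with $\delta\to0$, and by \eqref{sup}, the right side has expectation at most $C\varepsilon^{1/2}$ for $\varepsilon\le1$. Let $\varepsilon\to0$.
\end{proof}

We turn to the space-time schemes, that is, to \cite[Theorem 3.4]{MM}.

\begin{theorem}\label{th:time}
Assume \eqref{lip} and \eqref{lipt}, with Dirichlet or Neumann conditions, and let $p\ge1$. Let $\bar u$ be $u^{n,m}$ or $u^n_m$; in the second case $n$ is restricted by \eqref{cfl}.
\begin{itemize}
\item[(i)] If $u_0\in\CC_*^\gamma$, then
\[
\sup_n\sup_{(t,x)\in[0,T]\times Q}\E|u^n(t,x)-\bar u(t,x)|^{2p}\le Cm^{-(1-\frac\alpha2)p}.
\]
\item[(ii)] If $u_0\in\CC_*$, then for $0<t\le T$,
\[
\sup_n\sup_{x\in Q}\E|u^n(t,x)-\bar u(t,x)|^{2p}\le C(mt)^{-(1-\frac\alpha2)p}.
\]
\item[(iii)] If $u_0\in\CC_*$, then $\sup_n\E\|u^n-\bar u\|_\infty^{2p}\to0$ as $m\to\infty$. Moreover $\max_{n\in I_m}\|u^n-\bar u\|_\infty\to0$ almost surely, for any deterministic sets $I_m$ whose cardinality grows at most polynomially. For the explicit scheme, $I_m$ may consist of all $n$ satisfying \eqref{cfl}.
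\end{itemize}
\end{theorem}

\begin{proof}
Write $\bar u=\bar v+\bar w$ and use case (c) with $\delta^2=T/m$; here $\eta=0$. Both processes are interpolated in space with the same weights, so it suffices to consider grid points $x$. Then $\bar u(t,x)$ is a convex combination of values at neighbours of $(t,x)$. Proposition \ref{prop:comp} gives
\[
\sup_z\|w^n(z)-\bar w(z)\|_{2p}\le Cm^{-\gamma/2}.
\]
Adding \eqref{dVh} proves (i), and adding \eqref{dV} proves (ii). By \eqref{dVh}, \eqref{size} and density, $\sup_n\|v^n-\bar v\|_\infty\to0$ for $u_0\in\CC_*$. By \eqref{sup}, $\E\|w^n-\bar w\|_\infty^p\le Cm^{-\gamma p/4}$ for all large $p$. For $p$ large enough this bound is summable over $m\ge1$ and $n\in I_m$, which proves (iii).
\end{proof}

\section{Estimates of differences of Green functions}\label{sec:green}

It remains to prove \eqref{dK}--\eqref{dVh}. In this section $(U,U')$ is a $\delta$-pair, $M=d+2$, and $\theta\in(\gamma,1)$ is fixed. In the first lemma, times are not restricted to $[0,T]$.

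\begin{lemma}\label{lem:main}
Let $x,x'\in\TT$ be grid points of $U$ and $U'$ with $|x-x'|\le\sqrt d\,\delta$. Let $t\ge2M\delta^2$ and $|t-t'|\le\delta^2$. Set $r=\sqrt t+h$ and $\phi=P_t(x,\cdot)-P'_{t'}(x',\cdot)$. Then
\[
r^d\|\phi\|_\infty+\int_\TT\Big(1+\frac{|y-x|}r\Big)|\phi(y)|\,dy\le C\Big(\frac\delta r\Big)^\theta .
\]
\end{lemma}

\begin{proof}
\textbf{The multipliers.} Let $\xi\in\Xi_{h'}\subset\Xi_h$, $\lambda=\lambda_h(\xi)$ and $\lambda'=\lambda_{h'}(\xi)$. We claim that
\begin{equation}\label{mult}
|e^{-t\lambda}-\rho'_{t'}(\lambda')|\le C\delta^2|\xi|^2(1+t|\xi|^2)^{1-M}.
\end{equation}
Put $s=t'$ if $\tau'=0$. Otherwise put $s=k\tau'$, where $k$ is the integer in the definition of $\rho'_{t'}$. Then $|s-t|\le2\delta^2$ and, since $t\ge6\delta^2$, we have $t/2\le s-\tau'\le s\le2t$. By \eqref{eig}, $\lambda'\ge c|\xi|^2$ and $0\le\lambda-\lambda'\le\delta^2|\xi|^4$. Hence
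\[
|e^{-t\lambda}-e^{-s\lambda'}|\le\delta^2|\xi|^2(2+t|\xi|^2)\,e^{-t\lambda'/2}.
\]
This proves \eqref{mult} if $\tau'=0$.

If $\tau'>0$, let $a=\tau'\lambda'$. Then $e^{-s\lambda'}=e^{-ka}$ and $\rho'_{t'}(\lambda')=R^k$, where $R$ is $(1+a)^{-1}$ or $1-a$. Since $1-a\le e^{-a}\le(1+a)^{-1}\le1-a+a^2$, we have $|R-e^{-a}|\le a^2$. Moreover $|R|$ and $e^{-a}$ are at most $(1+ca)^{-1}$, by \eqref{damp} in the explicit case. As $k-1\ge t/(2\tau')\ge M$, Bernoulli's inequality gives
\[
|R^k-e^{-ka}|\le ka^2(1+ca)^{-(k-1)}\le2t\delta^2|\xi|^4\Big(1+\frac{ct\lambda'}{2M}\Big)^{-M},
\]
and \eqref{mult} follows.

\textbf{The uniform bound.} Subtract the two series \eqref{kernels} term by term. The exponentials $e^{i\xi\cdot(x-\kappa(y))}$ and $e^{i\xi\cdot(x'-\kappa'(y))}$ differ by at most $C\delta|\xi|$. A frequency $\xi\in\Xi_h\setminus\Xi_{h'}$ satisfies $\delta|\xi|\ge1$. Thus for every $\xi\in\Xi_h$ the corresponding term of $\phi$ is bounded by
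\[
C\delta|\xi|\,e^{-ct|\xi|^2}+C\delta^2|\xi|^2(1+t|\xi|^2)^{-d-1}.
\]
We have $\delta\le r$, and $1+t|\xi|^2\ge c(1+r|\xi|)^2$ because $h|\xi|\le\pi\sqrt d$. Therefore
\begin{equation}\label{unif}
\|\phi\|_\infty\le C\,\frac\delta r\sum_{\xi\in\pi\ZZ^d\setminus\{0\}}(1+r|\xi|)^{-d-1}\le C\,\frac\delta r\,r^{-d}.
\end{equation}

\textbf{The integral.} Since $\sqrt{t'+\tau'}+h'+|x-x'|\le Cr$, Lemma \ref{lem:walk} gives $\int_\TT|y-x|^j|\phi(y)|\,dy\le C_jr^j$ for every $j\ge1$. Let $A\ge1$. Using \eqref{unif} where $|y-x|\le Ar$ and this moment bound elsewhere, we obtain
\[
\int_\TT\Big(1+\frac{|y-x|}r\Big)|\phi(y)|\,dy\le C\,\frac\delta r\,A^{d+1}+C_jA^{1-j}.
\]
Take $A^{d+1}=(r/\delta)^{1-\theta}$, and $j$ such that $(j-1)(1-\theta)\ge d+1$.
\end{proof}

\begin{lemma}\label{lem:diff}
The inequalities \eqref{dK}, \eqref{dV} and \eqref{dVh} hold for all neighbours $z=(t,x)$ and $z'=(t',x')$.
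\end{lemma}

\begin{proof}
Let $f(s)=\|K_s(x,\cdot)-K'_{s+t'-t}(x',\cdot)\|_{(\alpha)}^2$, so that \eqref{dK} concerns $\int_\RR f$. On $s<2M\delta^2$, bound each kernel separately by \eqref{Kalpha}; this part of the integral is at most $C\delta^{2\gamma}$. For $s\ge2M\delta^2$, apply Lemma \ref{lem:main} to each pair $(\nu x,\nu x')$, and then \eqref{interp} with $r=\sqrt s+h$:
\[
f(s)\le Cr^{-\alpha}(\delta/r)^{2\theta}\le C\delta^{2\theta}s^{\gamma-1-\theta}.
\]
Since $\theta>\gamma$, the integral over $[2M\delta^2,\infty)$ is also at most $C\delta^{2\gamma}$. This proves \eqref{dK}.

For $t<2M\delta^2$, \eqref{dV} holds because $V$ and $V'$ are bounded. Otherwise, Lemma \ref{lem:main} gives
\[
|V(z)-V'(z')|\le\|u_0\|_\infty\|K_t(x,\cdot)-K'_{t'}(x',\cdot)\|_{L^1(Q)}+2^d\eta\le C(\delta/\sqrt t)^\gamma+2^d\eta .
\]

Finally, let $u_0=u_0'\in\CC_*^\gamma$. By \eqref{images} and Lemma \ref{lem:walk},
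\[
|V(z)-u_0(x)|\le Ct^{\gamma/2},\qquad |V'(z')-u_0(x')|\le C(t'+\tau')^{\gamma/2}.
\]
This gives \eqref{dVh} for $t<2M\delta^2$. Otherwise, let $\phi$ and $r$ be as in Lemma \ref{lem:main}. Since $\int_\TT\phi=0$,
\[
V(z)-V'(z')=\int_\TT\phi(y)[u_0(\kappa(y))-u_0(x)]\,dy+\int_\TT P'_{t'}(x',y)[u_0(\kappa(y))-u_0(\kappa'(y))]\,dy .
\]
The second bracket is bounded by $C\delta^\gamma$, and the first by $C(|y-x|+h)^\gamma\le Cr^\gamma(1+|y-x|/r)$. The sum is therefore bounded by $Cr^\gamma(\delta/r)^\theta+C\delta^\gamma\le C\delta^\gamma$.
\end{proof}

\section{Some counterexamples}\label{sec:ex}

We justify the three corrections announced in the introduction. All examples use Dirichlet conditions.

\medskip\noindent\textbf{The time horizon.} The bound in \cite[Theorem 3.3(ii)]{MM} is stated for all $t>0$. Take $d=1$, $\sigma=0$, $b(t,x,a)=\pi^2a$ and $u_0(x)=\sin(\pi x)$. Then $u(t,\cdot)=u_0$, whereas $u^n(t,\cdot)=e^{(\pi^2-\lambda_h(\pi))t}u_0$ on the grid. The error is unbounded in $t$, so the constant must depend on $T$.

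\medskip\noindent\textbf{The stability condition.} Take $T=1$, $\sigma=b=0$ and $n$ even. Let $\ell_{n,m}(u_0)$ be the value of $u^n_m-u^n$ at time $1$ at the centre of $Q$. The function $f_n(x)=\prod_i\sin((n-1)\pi x_i)$ is an eigenfunction of $-\Delta_h$ with eigenvalue $\lambda=4dn^2\cos^2(\frac\pi{2n})$, and
\[
|\ell_{n,m}(f_n)|=|(1-\lambda/m)^m-e^{-\lambda}|.
\]
If $m=2dn^2$, then $1-\lambda/m=-\cos(\pi/n)$ and this quantity tends to $e^{-d\pi^2}$. By the Banach--Steinhaus theorem, $m^{\gamma/2}\ell_{n,m}(u_0)$ is unbounded for some $u_0\in\CC_*$. Thus Theorem~\ref{th:time}(ii) fails for every $q\ge\frac1{2d}$. If $q>\frac1{2d}$ and $m=\lceil n^2/q\rceil$, then $|\ell_{n,m}(f_n)|$ grows exponentially while $\|f_n\|_{\CC^2}\le Cn^2$. The error itself is then unbounded for some $u_0\in\CC_*\cap\CC^2(Q)$.

\medskip\noindent\textbf{The supremum over $n$.} In \cite[Theorem 3.4(ii)]{MM}, the quantity $\sup_n\|u^n-u^{n,m}\|_\infty$ is said to tend to $0$, with no mode of convergence specified. It can be almost surely infinite for every $m$. Take $d=1$, $b=0$, $\sigma(t,x,a)=a$, and fix $m$. Writing $\kappa_n$ for $\kappa$, we have
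\[
Z_n(u_0):=w^{n,m}(\tau,\tfrac12)=\int_0^\tau\!\!\int_0^1g_n(y)\,u_0(\kappa_n(y))\,F(ds,dy),
\]
where $g_n$ is the interpolated kernel $K_\tau(\frac12,\cdot)$. By dominated convergence in \eqref{kernels}, $g_n$ tends uniformly to the Green function $g\ge0$ of $I-\tau\Delta$ with pole $\frac12$.

Cut $[0,1)$ into $N$ equal intervals $B_j$ and put $\zeta_j=\int_0^\tau\int_{B_j}g(y)F(ds,dy)$. As $|y-z|^{-\alpha}\ge N^\alpha$ on $B_j^2$, we have $\E|\zeta_j|\ge c\sqrt\tau N^{\alpha/2}\int_{B_j}g$. Assign distinct primes $n_\nu$ to the sign patterns $\nu\in\{-1,1\}^N$. Their grids have no common interior point. Hence some $u_0$ in the unit ball of $\CC_*$ equals $\nu_j$ at the interior points of the grid $n_\nu$ lying in $B_j$, for all $\nu$ and $j$. As the primes tend to infinity, with $u_0$ chosen accordingly, $Z_{n_\nu}(u_0)\to\sum_j\nu_j\zeta_j$ in $L^2$. Consequently, for every $N$,
\[
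\sup_{\|u_0\|_\infty\le1}\E\sup_n|Z_n(u_0)|\ge\sum_{j=1}^N\E|\zeta_j|\ge c\sqrt\tau\,N^{\alpha/2}\int_0^1g .
\]
By the Banach--Steinhaus theorem, $\E\sup_n|Z_n(u_0)|=\infty$ on a dense $G_\delta$ subset of $\CC_*$. By Baire's theorem, one $u_0$ works for all $m$. A centred Gaussian sequence which is bounded with positive probability has an integrable supremum \cite{Fe}, so $\sup_n|Z_n(u_0)|=\infty$ almost surely. On the other hand, $v^{n,m}$ is bounded uniformly in $n$, and so is $u^n$ almost surely by Theorem~\ref{th:space}(ii). This proves the claim.

\appendix
\section{Appendix}

We collect here the two facts used about a single Green function. They hold for each of the four processes, every $t>0$ and every grid point $x$.

\begin{lemma}\label{lem:walk}
The function $P_t(x,\cdot)$ is a probability density on $\TT$; in particular $\|K_t(x,\cdot)\|_{L^1(Q)}\le2^d$. For every $j\ge1$,
\[
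\int_\TT|\kappa(y)-x|^2P_t(x,y)\,dy\le2d(t+\tau),\qquad
\int_\TT|y-x|^jP_t(x,y)\,dy\le C_j(\sqrt{t+\tau}+h)^j .
\]
Let $S_k$ be a sum of $k$ independent exponential variables of mean $\tau$, and let $P^n$ be the kernel of $u^n$. The kernel of the implicit scheme is
\begin{equation}\label{subord}
P_t=\E P^n_{S_k},\qquad k=\lceil t/\tau\rceil .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\E e^{-\lambda S_k}=(1+\tau\lambda)^{-k}$ gives \eqref{subord}. Let $Y$ be the process with generator $\Delta_h$ started at $0$: a Brownian motion if $h=0$, and a continuous-time simple random walk on $h\ZZ^d$ otherwise. Put $X=Y_t$ if $\tau=0$, and $X=Y_{S_k}$, with $S_k$ independent of $Y$, for the implicit scheme. For the explicit scheme, let $X$ be the sum of $k$ independent steps, equal to each of the vectors $\pm he_i$ with probability $\tau h^{-2}$ and to $0$ otherwise; this is possible by \eqref{cfl}.

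In all cases $\E e^{i\xi\cdot X}=\rho_t(\lambda_h(\xi))$. By Fourier inversion, $P_t(x,y)\,dy$ is a probability measure under which $\kappa(y)$ has the law of $x+X$ modulo $2\ZZ^d$. The first bound follows, since $\E|X|^2$ equals $2dt$ or $2dk\tau$.

Let $\ell=2\sqrt{t+\tau}+h$. Each coordinate of $X$ satisfies $\E e^{\pm X_i/\ell}=\rho_t(-\mu)$, where $\mu=2h^{-2}(\cosh(h/\ell)-1)$, or $\mu=\ell^{-2}$ if $h=0$. Since $\mu\le2\ell^{-2}$, we have $(t+\tau)\mu\le\frac12$, and therefore $\rho_t(-\mu)\le(1-(t+\tau)\mu)^{-1}\le2$. Hence $\E|X|^j\le C_j\ell^j$. As $|y-\kappa(y)|\le\sqrt d\,h$, the second bound follows.
\end{proof}

\begin{lemma}\label{lem:size}
For every bounded function $\phi$ on $Q$ and every $r>0$,
\begin{equation}\label{interp}
\|\phi\|^2_{(\alpha)}\le Cr^{-\alpha}\big(\|\phi\|_{L^1(Q)}+r^d\|\phi\|_\infty\big)^2 .
\end{equation}
Furthermore,
\begin{equation}\label{Kalpha}
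\|K_t(x,\cdot)\|^2_{(\alpha)}\le C(1+t^{-\alpha/2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha<d$, splitting the integral at $|y-z|=r$ gives
\[
\int_Q|y-z|^{-\alpha}|\phi(z)|\,dz\le Cr^{d-\alpha}\|\phi\|_\infty+r^{-\alpha}\|\phi\|_{L^1(Q)},
\]
which implies \eqref{interp}. It suffices to prove \eqref{Kalpha} for $P_t$. For $u$, $u^n$ and $u^n_m$, \eqref{eig} and \eqref{damp} give $|\rho_t(\lambda_h(\xi))|\le Ce^{-ct|\xi|^2}$ on $\Xi_h$; in the explicit case we use $k\tau\lambda_h\ge t\lambda_h-2$. Thus $\|P_t(x,\cdot)\|_\infty\le Cr^{-d}$ with $r=1\wedge\sqrt t$, and \eqref{interp} applies. For $u^{n,m}$, use \eqref{subord}, Jensen's inequality and, since $\alpha<2$,
\[
\E S_k^{-\alpha/2}=\tau^{-\alpha/2}\,\frac{\Gamma(k-\alpha/2)}{\Gamma(k)}\le C(k\tau)^{-\alpha/2}\le Ct^{-\alpha/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCQU} C.-E. Br\'ehier, D. Cohen, L. Quer-Sardanyons, J. Ulander, Analysis of an exponential integrator for stochastic PDEs driven by Riesz noise, arXiv:2602.17348 (2026).
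\bibitem{BDG} O. Butkovsky, K. Dareiotis, M. Gerencs\'er, Optimal rate of convergence for approximations of SPDEs with non-regular drift, arXiv:2110.06148.
\bibitem{Ch} K. L. Chung, On the exponential formulas of semi-group theory, \emph{Math. Scand.} 10 (1962), 153--162.
\bibitem{D} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999), no. 6, 1--29.
\bibitem{Fe} X. Fernique, Int\'egrabilit\'e des vecteurs gaussiens, \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1698--1699.
\bibitem{FJL} M. Foondun, M. Joseph, S.-T. Li, An approximation result for a class of stochastic heat equations with colored noise, \emph{Ann. Appl. Probab.} 28 (2018); arXiv:1611.06829.
\bibitem{GM} C. Gei\ss, R. Manthey, Comparison theorems for stochastic differential equations in finite and infinite dimensions, \emph{Stochastic Process. Appl.} 53 (1994), 23--35.
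\bibitem{G1} I. Gy\"ongy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I, \emph{Potential Anal.} 9 (1998), 1--25.
\bibitem{G2} I. Gy\"ongy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II, \emph{Potential Anal.} 11 (1999), 1--37.
\bibitem{GN} I. Gy\"ongy, D. Nualart, Implicit scheme for quasi-linear parabolic partial differential equations perturbed by space-time white noise, \emph{Stochastic Process. Appl.} 58 (1995), 57--72.
\bibitem{JKM} M. Joseph, D. Khoshnevisan, C. Mueller, Strong invariance and noise-comparison principles for some parabolic stochastic PDEs, \emph{Ann. Probab.} 45 (2017); arXiv:1404.6911.
\bibitem{MM} A. Millet, P.-L. Morien, On implicit and explicit discretization schemes for parabolic SPDEs in any dimension, \emph{Stochastic Process. Appl.} 115 (2005), 1073--1106. Statements are quoted from arXiv:math/0611073.
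\bibitem{W} J. B. Walsh, An introduction to stochastic partial differential equations, \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.
\end{thebibliography}

\end{document}
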